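\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\db}{\bar\partial}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Weakly strongly regular uniform algebras from disc packings]{Weakly strongly regular uniform algebras\\ from disc packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a point $x$ of a compact plane set $K$, let $M_x$ and $J_x$ be the ideals of functions in $R(K)$ vanishing at $x$ and near $x$, respectively. Feinstein and Izzo proved that, for any integer $m\geq 2$, one can have $\ol{J_x}=M_x$ at all points but the origin, while $\ol{J_0}$ contains $M_0^m$ and does not contain $M_0^{m-1}$. A short proof is given that uses only textbook results. The deleted discs are concentric with the discs of a packing, and the approximating functions are given by a formula. The case $m=1$ of the construction reproves Izzo's theorem that $R(K)$ can be nontrivial and strongly regular.
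\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short, self-contained proof of a theorem of Joel Feinstein and Alexander Izzo \cite[Theorem~1.1]{FI} on the ideal structure of $R(K)$. We first fix the terminology needed to state it.

A \emph{compact plane set} is a nonempty compact set $K\subset\C$. We write $\|\cdot\|_K$ for the supremum norm on $C(K)$, and $R(K)$ for the closure in $C(K)$ of the rational functions having no pole on $K$. For $x\in K$, set
\begin{align*}
M_x&=\{f\in R(K): f(x)=0\},\\
J_x&=\{f\in R(K): f=0 \text{ on some neighborhood of $x$ in $K$}\}.
\end{align*}
The algebra $R(K)$ is \emph{strongly regular} if $\ol{J_x}=M_x$ for all $x\in K$, and \emph{weakly strongly regular} if each $\ol{J_x}$ contains a power of $M_x$. It is \emph{normal} if, whenever $E$ and $F$ are disjoint closed subsets of $K$, some function in $R(K)$ equals $0$ on $E$ and $1$ on $F$. It is \emph{nontrivial} if it differs from $C(K)$.

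We write $\N=\{1,2,\ldots\}$, $D(a,r)=\{z:|z-a|<r\}$, and $\D=D(0,1)$. Area measure is denoted by $dA$, and $\db$ stands for $\partial/\partial\bar z$. As in \cite{FI}, a compact set $K\subset\ol\D$ is called a \emph{Swiss cheese} when its interior is empty and $R(K)$ is nontrivial.

Robert McKissick \cite{Mc} found the first Swiss cheese for which $R(K)$ is normal, and Thomas K\"orner \cite{Ko} simplified the key lemma in that construction. Izzo \cite{Izzo} obtained a strongly regular example by proving quantitative bounds for K\"orner's infinite products and combining them with a construction of John Wermer \cite{W}. He also conjectured that examples exist in which a prescribed power of $M_x$ is needed \cite[Conjecture~1.14]{Izzo}. Feinstein and Izzo confirmed this in the following strong form.

\begin{theorem}\label{main}
Let $m\geq 2$ be an integer. There is a Swiss cheese $K$, with $0\in K$ and $R(K)$ normal, for which
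\begin{enumerate}
\item[(a)] $\ol{J_x}\supset M_x$ for all $x\in K\sm\{0\}$;
\item[(b)] $\ol{J_0}\supset M_0^m$;
\item[(c)] $\ol{J_0}\not\supset M_0^{m-1}$.
\end{enumerate}
\end{theorem}

The proof in \cite{FI}, which is the only earlier one we know of, intersects three sets. The first is assembled from infinitely many of Izzo's strongly regular examples with the help of a localness theorem from \cite{Izzo2}. The second comes from an earlier example of Feinstein by repeatedly taking square roots. The third is a road runner set. The ideals of the intersection are then identified by means of higher-order point derivations.

Our proof uses none of these ingredients, nor the constructions of McKissick, K\"orner, and Wermer. A single approximation lemma gives both (a) and (b), and the residue theorem gives (c). Izzo's theorem \cite[Theorem~1.2]{Izzo}, the deepest input to \cite{FI}, comes out as the case $m=1$ of the same argument.

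\begin{theorem}\label{strong}
Let $0<r<1$. One can delete from $\ol\D$ a sequence of open discs whose radii sum to less than $r$ in such a way that, for the remaining set $K$, the algebra $R(K)$ is nontrivial and strongly regular.
\end{theorem}

The idea is as follows. On the circle $|z-a|=r$, the function $\bar z$ agrees with the rational function $\bar a+r^2/(z-a)$. Pack a region with discs, up to a set of area zero, and replace $\bar z$ in each disc by the corresponding rational function. To keep the resulting poles under control, we need only delete from a disc of radius $r$ a concentric disc of radius roughly proportional to $r^2$. The deleted \emph{radii} are then summable because the \emph{areas} of the packing discs are. Multiplying the deleted radii by $|a|^{m-1}$ produces the exponent $m$ at the origin.

Several of the devices used here are classical. Packing a region by discs in order to turn an area integral into a series of simple fractions is due to Julius Wolff \cite{Wolff}. The function $\bar a+r^2/(z-a)$ is the Schwarz function of the circle, and the leftover set of small area is handled as in the usual proof of the Hartogs--Rosenthal theorem (see \cite[Chapter~II]{Gamelin}). Lemma~\ref{cutoff} is a piecewise linear form of the logarithmic cutoff of potential theory. Letting one array of discs serve all points at once is in the spirit of \cite{W}, and approximating at $x$ by functions centered at nearby points follows \cite[Section~4]{Izzo}. Lemma~\ref{Cauchy} is a form of Andrew Browder's criterion for bounded point derivations (see \cite{W} and \cite[Lemma~4.4]{FY}), which is used for the same purpose in \cite{FI}. What we believe to be new is Lemma~\ref{packing} and its application to the ideals $J_x$.

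Section~\ref{standard} collects the standard material we rely on. Section~\ref{packings} contains the approximation lemma, and Section~\ref{prelim} two elementary estimates. Theorems~\ref{main} and~\ref{strong} are proved together in Section~\ref{proofs}.

\section{Cauchy transforms and ideals}\label{standard}

We use the following textbook facts, in which $K$ is a compact plane set.

\begin{enumerate}
\item[(F1)] (Vitali) Every nonempty bounded open set in $\C$ contains a sequence of pairwise disjoint closed discs that cover it up to a set of area zero.
\item[(F2)] (Weyl) A continuous function $f$ on an open set with $\db f=0$ in the sense of distributions is holomorphic. For a locally Lipschitz function, the distributional derivatives are the almost everywhere pointwise ones.
\item[(F3)] If $g$ is a bounded Borel function on a bounded Borel set $E$, then its Cauchy transform
\[
v(z)=\frac1\pi\int_E\frac{g(w)}{z-w}\,dA(w)
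\]
is continuous on $\C$, satisfies $\db v=g1_E$ in the sense of distributions, and satisfies $|v|\leq 2\sqrt{\operatorname{area}(E)/\pi}\,\sup_E|g|$. (For the bound, compare $E$ with the disc of the same area centered at $z$.)
\item[(F4)] (Runge) A function holomorphic on a neighborhood of $K$ belongs to $R(K)$.
\item[(F5)] Every maximal ideal of $R(K)$ is an $M_x$ \cite[Theorem~24.5]{Stout}. Thus an ideal whose members have no common zero contains $1$.
\end{enumerate}

The next lemma, which is routine, reduces the inclusions we want to the approximation of polynomials.

\begin{lemma}\label{ideals}
Let $K$ be a compact plane set, and let $m\in\N$.
\begin{enumerate}
\item[(a)] If $x\in K$ and $(z-x)^m\in\ol{J_x}$, then $\ol{J_x}\supset M_x^m$.
\item[(b)] If $(z-x)^m\in\ol{J_x}$ for all $x\in K$, then $K$ has empty interior, $R(K)$ is normal, and $J_x\subset (z-x)^mR(K)$ for all $x\in K$.
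\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each member of $M_x$ is a limit of rational functions vanishing at $x$, and these are multiples of $z-x$. Hence $M_x^m$ lies in the closed ideal generated by $(z-x)^m$.

(b) If $K$ contained an open disc centered at $x$, then by the identity theorem every member of $J_x$ would vanish on that disc. So would $(z-x)^m$, which is absurd.

For a closed set $E\subset K$, let $I(E)$ be the ideal of functions in $R(K)$ vanishing on $E$. Let $y\in K\sm E$. For each $x\in E$, the hypothesis gives a function in $J_x$ that is nonzero at $y$. By compactness, a finite product of these functions lies in $I(E)$. Thus the common zero set of $I(E)$ is exactly $E$.

If $E$ and $F$ are disjoint and closed, then $1\in I(E)+I(F)$ by (F5), which proves normality. If $f\in J_x$, take $E$ to be the closed support of $f$. Then $x\notin E$, so (F5) gives $1=(z-x)^mu+h$ with $u\in R(K)$ and $h\in I(E)$. Therefore $f=(z-x)^muf$.
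\end{proof}

\section{Swiss cheeses from disc packings}\label{packings}

Let $\Gamma$ be a finite union of circles. Call a function $\phi\colon\C\to\C$ \emph{$\Gamma$-admissible} if $\phi$ is locally Lipschitz on $\C$ and smooth off $\Gamma$, and $\db\phi$ is holomorphic off $\Gamma$. Admissibility is preserved when $\Gamma$ is enlarged and when $\phi$ is multiplied by a polynomial in $z$.

The important feature of the following lemma is that the discs do not depend on $\phi$.

\begin{lemma}\label{packing}
Let $m\in\N$, let $\vep>0$, and let $\Gamma$ be a finite union of circles. There is a sequence of discs $D(a_j,\rho_j)$ with
\[
0<|a_j|<2\qquad\text{and}\qquad\sum_j\frac{\rho_j}{|a_j|^m}\leq\vep
\]
that has the following property. Let $K\subset\ol\D$ be a compact plane set meeting none of these discs, and let $\phi$ be a $\Gamma$-admissible function with $|\db\phi|\leq C|z|^{m-1}$ off $\Gamma$. Then there exists $f\in R(K)$ such that
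\begin{enumerate}
\item[(a)] $\|f-\phi\|_K\leq 2^{m+2}C/\vep$;
\item[(b)] $f=0$ on $K\cap U$ for every open set $U\subset\C$ on which $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), there are discs $D_j=D(a_j,r_j)$ that cover almost all of $D(0,2)$ and whose closures are pairwise disjoint subsets of $D(0,2)\sm(\Gamma\cup\{0\})$. The mean value property of $1/z$ gives
\[
\sum_j\frac{r_j^2}{|a_j|}=\sum_j\biggl|\frac1\pi\int_{D_j}\frac{dA}{z}\biggr|
\leq\frac1\pi\int_{D(0,2)}\frac{dA}{|z|}=4.
\]
Choose numbers $\lambda_j\geq1$ tending to infinity so slowly that $\sum_j\lambda_jr_j^2/|a_j|\leq 8$, and set
\[
\rho_j=\frac{\vep}{8}\,\lambda_j\,|a_j|^{m-1}r_j^2 .
\]
Then $\sum_j\rho_j/|a_j|^m\leq\vep$.

Now let $K$ and $\phi$ be given, and write $g=\db\phi$. Define $h_j$ on $\C\sm\{a_j\}$ by
\[
h_j(z)=g(z)\biggl(\frac{r_j^2}{z-a_j}-\ol{(z-a_j)}\biggr)
=g(z)\,\frac{r_j^2-|z-a_j|^2}{z-a_j}\qquad(z\in D_j\sm\{a_j\}),
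\]
and $h_j=0$ off $D_j$. Since $g$ is holomorphic near $\ol{D_j}$ and the last fraction vanishes on $\partial D_j$, the function $h_j$ is locally Lipschitz on $\C\sm\{a_j\}$, and
\begin{equation}\label{cancel}
\db h_j=-g1_{D_j}\quad\text{almost everywhere.}
\end{equation}
For $z\in K\cap D_j$ we have $|z-a_j|\geq\rho_j$, and also $|z|\leq2|a_j|$ because $r_j<|a_j|$. Hence
\[
\|h_j\|_K\leq C(2|a_j|)^{m-1}\frac{r_j^2}{\rho_j}=\frac{2^{m+2}C}{\vep\lambda_j}.
\]
The $h_j$ have disjoint supports and $\lambda_j\to\infty$, so the series
\[
f=\phi+\sum_{j=1}^\infty h_j
\]
converges uniformly on $K$, and (a) holds.

Suppose that $\phi=0$ on an open set $U$. If $D_j$ meets $U$, then $g=0$ throughout $D_j$ by the identity theorem, so $h_j=0$. This gives (b).

It remains to show that $f\in R(K)$. Let $f_k=\phi+h_1+\cdots+h_k$, let $E_k=\bigcup_{j>k}D_j$, and let $v_k$ be the Cauchy transform of $g|E_k$. On the neighborhood $D(0,2)\sm\{a_1,\ldots,a_k\}$ of $K$, equation (\ref{cancel}), (F2), and (F3) give
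\[
\db f_k=g1_{E_k}=\db v_k
\]
in the sense of distributions. Thus $f_k-v_k$ is holomorphic there, and it belongs to $R(K)$ by (F4). Since $g$ is bounded on $\bigcup_j D_j$ and the area of $E_k$ tends to $0$, (F3) shows that $v_k\to0$ uniformly. Therefore $f_k-v_k\to f$ uniformly on $K$.
\end{proof}

\section{Two preliminary estimates}\label{prelim}

The first lemma supplies the functions to which Lemma~\ref{packing} will be applied.

\begin{lemma}\label{cutoff}
For each $\eta>0$ there are a finite union of circles $\Gamma$ and a $\Gamma$-admissible function $\psi$ such that
\begin{enumerate}
\item[(a)] $\psi=0$ near $0$, and $\psi(z)=z$ for $|z|\geq\eta$;
\item[(b)] $|\psi(z)-z|\leq\eta$ on $\C$, and $|\db\psi|\leq\eta$ off $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $N\geq2/\eta$, and note that $2^{-N}<\eta$. Let $\chi$ be the continuous function that is $0$ on $[0,4^{-2N}]$, is $1$ on $[4^{-N},\infty)$, and increases linearly by $1/N$ on each of the $N$ intervals $[4^{-k-1},4^{-k}]$ with $N\leq k<2N$. Set
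\[
\psi(z)=z\,\chi(|z|^2),
\]
and let $\Gamma$ consist of the circles $|z|=2^{-k}$ with $N\leq k\leq2N$. Condition (a) and the first inequality in (b) are clear.

Off $\Gamma$ we have $\db\psi=z^2\chi'(|z|^2)$, which is locally a constant multiple of $z^2$. So $\psi$ is $\Gamma$-admissible. Each of the $N$ intervals has the form $[s,4s]$, and the slope of $\chi$ on it is $1/(3sN)$. Hence $|\db\psi|\leq4/(3N)\leq\eta$.
\end{proof}

The second lemma will keep $z^{m-1}$ out of $\ol{J_0}$.

\begin{lemma}\label{Cauchy}
Let $m\in\N$, and let $K=\ol\D\sm\bigcup_{j=1}^\infty D(a_j,\rho_j)$, where $0<|a_j|<2$ and $\sum_j\rho_j/|a_j|^m\leq2^{-m}$. Then $0\in K$, and $\|z^{m-1}-z^mu\|_K\geq1/2$ for all $u\in R(K)$.
\end{lemma}

\begin{proof}
We have $\rho_j\leq(|a_j|/2)^m\leq|a_j|/2$. Thus $|z|\geq|a_j|/2$ on the closure of $D(a_j,\rho_j)$, and in particular $0\in K$.

We may assume that $u$ is rational with no pole on $K$. Put $q=z^{m-1}-z^mu$. The compact sets $K_n=\ol\D\sm\bigcup_{j\leq n}D(a_j,\rho_j)$ decrease to $K$, so $u$ has no pole on $K_n$ for large $n$, and $\|q\|_{K_n}\to\|q\|_K$. The interior $G_n$ of $K_n$ contains $0$ and is bounded by finitely many arcs of the unit circle and of the circles $|z-a_j|=\rho_j$ with $j\leq n$. For large $n$ the residue theorem gives
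\[
1=\biggl|\frac1{2\pi i}\int_{\partial G_n}\frac{q(z)}{z^m}\,dz\biggr|
\leq\biggl(1+\sum_{j\leq n}\frac{\rho_j}{(|a_j|/2)^m}\biggr)\|q\|_{K_n}\leq2\|q\|_{K_n}.
\]
Now let $n\to\infty$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{strong}]
Fix $m\in\N$ and $0<r<1$. For each $n\in\N$, let $\psi_n$ be given by Lemma~\ref{cutoff} with $\eta=4^{-n}$, and choose $0<\sigma_n\leq4^{-n}$ such that $\psi_n=0$ on $D(0,\sigma_n)$. Choose a finite set $B_n$ containing $0$ such that the discs $D(b,\sigma_n)$, $b\in B_n$, cover $\ol\D$. As $B_n$ is finite, there is a finite union of circles $\Gamma_n$ for which all the translates $\psi_n(z-b)$, $b\in B_n$, are $\Gamma_n$-admissible.

For each $n$, apply Lemma~\ref{packing} with $\Gamma=\Gamma_n$ and $\vep=2^{-m-n}r$. Let $K$ be what remains of $\ol\D$ when all the resulting discs, for all $n$, are deleted. These discs $D(a,\rho)$ satisfy $0<|a|<2$ and
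\[
\sum\frac{\rho}{|a|^m}\leq2^{-m}r.
\]
Consequently $\sum\rho<r$, and Lemma~\ref{Cauchy} applies to $K$. In particular, $0\in K$.

Let $x\in K$. Suppose that for all large $n$ we have a $\Gamma_n$-admissible function $\phi_n$ that vanishes near $x$ and satisfies
\begin{equation}\label{small}
|\db\phi_n|\leq c\,4^{-n}|z|^{m-1}\quad\text{off }\Gamma_n,
\end{equation}
with $c$ independent of $n$. Then Lemma~\ref{packing} gives $f_n\in J_x$ with
\[
\|f_n-\phi_n\|_K\leq\frac{2^{m+2}c\,4^{-n}}{2^{-m-n}r}=\frac{4^{m+1}c}{r}\,2^{-n}\longrightarrow0.
\]
So if the $\phi_n$ converge uniformly on $K$, their limit lies in $\ol{J_x}$.

For $x=0$, take $\phi_n=z^{m-1}\psi_n$. Then (\ref{small}) holds with $c=1$, and $\phi_n\to z^m$ uniformly on $K$. Hence
\begin{equation}\label{origin}
z^m\in\ol{J_0}.
\end{equation}

For $x\neq0$, choose $b_n\in B_n$ with $|x-b_n|<\sigma_n$, and take $\phi_n(z)=\psi_n(z-b_n)$. This function vanishes near $x$, and $|\phi_n(z)-(z-x)|\leq2\cdot4^{-n}$. Moreover $|\db\phi_n|\leq4^{-n}$, and $\db\phi_n(z)=0$ when $|z-x|>2\cdot4^{-n}$. For large $n$, therefore, $\db\phi_n$ is nonzero only where $|z|\geq|x|/2$, and (\ref{small}) holds with $c=(2/|x|)^{m-1}$. Hence
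\begin{equation}\label{elsewhere}
z-x\in\ol{J_x}\qquad(x\in K\sm\{0\}).
\end{equation}

By (\ref{origin}), (\ref{elsewhere}), and Lemma~\ref{ideals}(a), we have $\ol{J_0}\supset M_0^m$, and $\ol{J_x}\supset M_x$ for $x\neq0$. Also $(z-x)^m\in\ol{J_x}$ for every $x\in K$. Lemma~\ref{ideals}(b) thus shows that $K$ has empty interior, that $R(K)$ is normal, and that $J_0\subset z^mR(K)$.

Suppose that $m\geq2$. The function $z^{m-1}$ belongs to $M_0^{m-1}$, and by Lemma~\ref{Cauchy} its distance from $J_0$ is at least $1/2$. Thus $\ol{J_0}\not\supset M_0^{m-1}$. It follows that $R(K)\neq C(K)$, since in $C(K)$ every function vanishing at $0$ is a limit of functions vanishing near $0$. So $K$ is a Swiss cheese, and Theorem~\ref{main} is proved.

Suppose finally that $m=1$. Then $R(K)$ is strongly regular. It is nontrivial by the classical fact that $R(K)\neq C(K)$ whenever $K$ is obtained from $\ol\D$ by deleting open discs whose radii sum to less than $1$ \cite[Lemma~24.1]{Stout}. This proves Theorem~\ref{strong}.
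\end{proof}

\end{document}
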